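# HÖRMANDER'S THEOREM AND ERGODICITY FOR STOCHASTIC DELAY EQUATIONS BY ANTICIPATED DUALITY

Claude

*Autonomous unpublished manuscript*

We study stochastic differential delay equations with degenerate noise, in which finitely many arbitrary delays enter both the drift and the diffusion coefficient. We prove a pathwise form of the duality between these equations and anticipated backward equations. From it we derive a Hörmander theorem whose Lie brackets pass through the delays. Under a stronger bracket condition we obtain the asymptotic strong Feller property, with criteria for unique ergodicity and exponential mixing.

**1. Introduction.** Fix delays $0=\theta_0<\theta_1<\dots<\theta_q=\theta$, not necessarily commensurate, and write $\bar X_t=(X_{t-\theta_0},\dots,X_{t-\theta_q})$. We consider the stochastic differential delay equation (SDDE) in $\mathbb R^n$

$$
(1)\qquad\begin{cases}dX_t=b(\bar X_t)\,dt+\sum_{i=1}^d\sigma_i(\bar X_t)\,dW^i_t,& t\ge0;\\ X_t=\varphi(t),& t\in[-\theta,0].\end{cases}
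$$

Here $W$ is a Brownian motion with augmented filtration $(\mathscr F_t)$, and $\varphi$ belongs to $\mathscr C=C([-\theta,0];\mathbb R^n)$, with the supremum norm $\|\cdot\|$. Throughout, $b$ and $\sigma=(\sigma_1,\dots,\sigma_d)$ are smooth and their derivatives of every order $\ge1$ are bounded. The matrix $\sigma\sigma^T$ may be singular everywhere.

Let $\partial_k$ denote differentiation in the argument with delay $\theta_k$, and set $B_k(t)=\partial_kb(\bar X_t)$, $C_{k,i}(t)=\partial_k\sigma_i(\bar X_t)$. The linearization of (1) is

$$
(2)\qquad d\zeta_t=\sum_kB_k(t)\zeta_{t-\theta_k}\,dt+\sum_{k,i}C_{k,i}(t)\zeta_{t-\theta_k}\,dW^i_t .
$$

Peng and Yang [17] discovered that the dual of such an equation is an anticipated backward stochastic differential equation (anticipated BSDE):

$$
(3)\qquad\begin{cases}-dY_t=\sum_kE^{\mathscr F_t}\big[B_k(t+\theta_k)^TY_{t+\theta_k}+\sum_iC_{k,i}(t+\theta_k)^TZ^i_{t+\theta_k}\big]dt-\sum_iZ^i_t\,dW^i_t,& t\in[0,T];\\ Y_T=\xi,\qquad (Y_t,Z_t)=0,& t\in(T,T+\theta].\end{cases}
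$$

Their application to control rests on a comparison theorem, and excludes delay in the diffusion coefficient.

Without delay, the dual equation has a second basic use. Differentiating it along the noise produces Lie brackets, and this is how probabilists prove Hörmander's theorem. We ask the corresponding question for (1). Which brackets decide whether the noise spreads in all directions, so that $X_T$ has a smooth density and the system forgets its initial path?

To answer it, let $G$ be the additive group generated by the delays. Introduce a variable $x_r\in\mathbb R^n$ for each $r\in G$, to be thought of as $X_{t+r}$, and put $\bar x_r=(x_{r-\theta_0},\dots,x_{r-\theta_q})$. Define the vector fields

$$
(4)\qquad V_{r,i}=\sigma_i(\bar x_r)\cdot\frac{\partial}{\partial x_r},\qquad V_*=\sum_{r\in G}\Big(b-\frac12\sum_i(\partial_0\sigma_i)\sigma_i\Big)(\bar x_r)\cdot\frac{\partial}{\partial x_r}.
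$$

We prove two theorems, whose precise hypotheses are (H1) and (H2) in Section 4.

- If the components at $r=0$ of the iterated brackets span $\mathbb R^n$, then $X_T$ has a smooth density for all large $T$ and every continuous $\varphi$. For linear equations with additive noise this condition is also necessary.
- If the brackets generate every coordinate direction $\partial/\partial x_r^k$, then the semigroup on $\mathscr C$ is asymptotically strong Feller. Unique ergodicity and exponential mixing follow under the usual accessibility and Lyapunov conditions.

General distributed delays are not covered, and we do not claim that either condition is necessary for every nonlinear equation.

Section 2 establishes the pathwise duality, and Section 3 collects the known results that we use. In Section 4 we show that a perturbation of the noise can imitate any bracket. Section 5 contains the Hörmander theorem and a smoothing estimate for (3). Section 6 treats ergodicity.

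**2. Duality between SDDEs and anticipated backward equations.** Let $J_{t,s}$, $t\ge s$, be the matrix solution of (2) with $J_{s,s}=I$ and $J_{t,s}=0$ for $t<s$. By linearity, giving a solution of (2) an $\mathscr F_s$-measurable jump $y$ at time $s$ adds $J_{t,s}y$ to it.

The proofs of Theorems 2.1 and 4.2 in [17] apply to (3), for $\xi\in L^2(\mathscr F_T;\mathbb R^n)$. They give a unique solution and the formula

$$
(5)\qquad Y_s=E^{\mathscr F_s}[J_{T,s}^T\xi].
$$

We need to understand $s\mapsto J_{t,s}$ before the conditional expectation is taken. This process is not adapted, and it cannot in general be written using an inverse Jacobian in $\mathbb R^n$. We show that over short times it is described, to any order, by the inverse Jacobian of a larger equation without delay.

All times range over a fixed bounded interval, on which constants may depend. We write $R=O(v^a)$ if, for every $p<\infty$,

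$$
\|R\|_p:=(E|R|^p)^{1/p}\le C(1+\|\varphi\|)^cv^a,
$$

with $C,c$ independent of $\varphi$, $v$ and the time variables.

For $r\in G$, let $\ell(r)$ be the least number of terms $\pm\theta_k$ with sum $r$. Put $G_M=\{r:\ell(r)\le M\}$. Fix $M\ge1$ and $s\ge(M+1)\theta$. Choose $\varepsilon_M\in(0,1]$ smaller than the distance between any two points of $G_{M+1}$. The processes

$$
W^r_v=W_{s+r+v}-W_{s+r},\qquad r\in G_M,\quad 0\le v\le\varepsilon_M,
$$

are independent Brownian motions. On $(\mathbb R^n)^{G_{M+1}}$ consider

$$
(6)\qquad\begin{cases}d\Phi^r_v=b(\bar\Phi^r_v)\,dv+\sum_i\sigma_i(\bar\Phi^r_v)\,dW^{r,i}_v,& r\in G_M;\\ d\Phi^r_v=0,& r\in G_{M+1}\setminus G_M;\\ \Phi_0=x,\end{cases}
$$

where $\bar\Phi^r=(\Phi^{r-\theta_0},\dots,\Phi^{r-\theta_q})$. This equation generates a flow of diffeomorphisms [12]. Let $N_v=\nabla_x\Phi_v$, with $n\times n$ blocks $N_v^{r,r'}$. Finally, put $\mathbf X_s=(X_{s+r})_r$, of which only finitely many coordinates are ever used.

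THEOREM 2.1. *Let $0<v\le\varepsilon_M$, and evaluate $\Phi$ and $N$ at $x=\mathbf X_s$. Then*

$$
\sup_t\Big|J_{t,s+v}\,\sigma_i(\bar X_{s+v})-\sum_{r\in G_M}J_{t,s+r}\,(N_v^{-1})^{r,0}\sigma_i(\bar\Phi^0_v)\Big|=O(v^{(M+1)/2}),
$$

*where the supremum is over the times $t$ outside the intervals $[s+r,s+r+v]$, $r\in G_M$.*

PROOF. The coordinate $\Phi^r$ depends only on $x_{r'}$ and $W^{r'}$ for $r'\le r$. Hence $N$ is block triangular. For fixed $x$, the integrand in the $r$th equation is adapted to $(\mathscr F_{s+r+v})_v$, and its stochastic integral is the limit of the same Riemann sums in either filtration. Since $(X_{s+r'})_{r'\le r}$ is $\mathscr F_{s+r}$-measurable, we may substitute $x=\mathbf X_s$ in this equation and in its derivative in $x$. We obtain ordinary Itô equations in the filtration $(\mathscr F_{s+r+v})_v$. Solving them in increasing order of $r$ shows that $\Phi$, $N$ and the inverses of the diagonal blocks of $N$ are $O(1)$.

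*Step 1.* We claim that

$$
(7)\qquad \Phi^r_v-X_{s+r+v}=O(v^{(M+2-\ell(r))/2}),\qquad r\in G_{M+1},
$$

and that, for $r,r'\in G_M$,

$$
(8)\qquad N^{r,r'}_v=O(v^{\ell(r-r')/2}),\qquad (N_v^{-1})^{r,0}=O(v^{\ell(r)/2}).
$$

The difference in (7) is $O(v^{1/2})$ for every $r$. If $r\in G_M$, the Burkholder–Davis–Gundy inequality bounds its $L^p$ norm by $Cv^{1/2}$ times the largest $L^p$ norm of the differences at $r-\theta_0,\dots,r-\theta_q$, up to time $v$. By induction on $j$, it is $O(v^{j/2})$ whenever $\ell(r)\le M+2-j$. This proves (7).

The same induction, applied to the linear equation for $N^{r,r'}$, gives the first estimate in (8). Each block of the inverse of a block triangular matrix is a finite sum of products along chains of indices. Since $\ell$ is subadditive, the second estimate follows. Note also that $(N_v^{-1})^{r,0}=0$ for $r\notin G_M$.

*Step 2.* Fix $r'\in G_M$. The intervals $I_r=[s+r,s+r+v)$, $r\in G_{M+1}$, are disjoint. Define an adapted matrix process by

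$$
\eta_u=N^{r,r'}_{u-s-r}\quad\text{for }u\in I_r,\ r\in G_M,\qquad \eta_u=0\quad\text{otherwise}.
$$

It has the jump $I$ at $s+r'$ and the jump $-N_v^{r,r'}$ at each $s+r+v$, $r\in G_M$. Apart from these jumps, it satisfies (2) with additional terms $e_0\,du+\sum_ie_i\,dW^i$. These terms have two sources.

On $I_r$ with $r\in G_M$, the coefficients are evaluated at $\bar\Phi^r$ instead of $\bar X$. By (7) and (8), the resulting terms are

$$
O(v^{(M+1-\ell(r))/2})\,O(v^{(\ell(r-r')-1)/2})=O(v^{(M-\ell(r'))/2}).
$$

Outside these intervals $\eta$ vanishes, but the delayed terms of (2) need not. They are nonzero only on intervals $I_{r+\theta_k}$ with $r\in G_M$ and $r+\theta_k\notin G_M$. In that case $\ell(r)=M$, and (8) again gives $O(v^{(M-\ell(r'))/2})$.

The additional terms act during a total time at most $Cv$. By Lemma 3.1(ii) below, their effect on the solution is $O(v^{(M+1-\ell(r'))/2})$, uniformly in time. Since $\eta_t=0$ at the times $t$ under consideration,

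$$
(9)\qquad J_{t,s+r'}=\sum_{r\in G_M}J_{t,s+r+v}N_v^{r,r'}+O(v^{(M+1-\ell(r'))/2}).
$$

*Step 3.* Multiply (9) on the right by $(N_v^{-1})^{r',0}$ and sum over $r'\in G_M$. Using (8), we get

$$
J_{t,s+v}=\sum_{r'\in G_M}J_{t,s+r'}(N_v^{-1})^{r',0}+O(v^{(M+1)/2}).
$$

By (7), $\sigma_i(\bar X_{s+v})=\sigma_i(\bar\Phi^0_v)+O(v^{(M+1)/2})$. Multiplying these two relations proves the theorem. $\square$

**3. Preliminaries.** We use the following notation:

- $D$ is the Malliavin derivative and $\delta$ is its adjoint, the Skorokhod integral;
- $\|\cdot\|_{k,p}$ are the Malliavin–Sobolev norms, and $\mathbb D^\infty$ is the space on which all of them are finite;
- $[U,L]=(\nabla L)U-(\nabla U)L$ is the Lie bracket.

Lemma 3.1 consists of standard consequences of the Burkholder–Davis–Gundy and Gronwall inequalities. For its Malliavin calculus part, see Kusuoka and Stroock [13] and Bell and Mohammed [3]. Lemma 3.2 is the stochastic Taylor expansion used in [14], with a random initial point. Lemma 3.3 is from [14], Theorem A.6, and Lemma 3.4 can be found in [15]. Lemma 3.5 is the weak Harris theorem of Hairer, Mattingly and Scheutzow [10], Theorem 4.8 and Corollary 4.11.

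LEMMA 3.1. *Let $p\ge2$.*

(i) *We have $\|\sup_t|X_t|\|_p\le C(1+\|\varphi\|)$, and $X_{t+v}-X_t=O(v^{1/2})$ for $t\ge0$. The solution is Lipschitz in $\varphi$ for the norm $\|\sup_t|\cdot|\|_p$. Its $L^p$ derivative in a direction $h\in\mathscr C$ is the solution $\zeta$ of (2) with initial path $h$.*

(ii) *If $\eta$ solves (2) on $[s,T]$ with additional terms $e_0\,dt+\sum_ie_i\,dW^i$, then*

$$
\Big\|\sup_{[s,T]}|\eta|\Big\|_p\le C\Big\|\,|\eta_s|+\Big(\int_{s-\theta}^s|\eta_u|^2du+\int_s^T|e(u)|^2du\Big)^{1/2}\Big\|_p,
$$

*with $C$ independent of $\varphi$. In particular, $\|\sup_t|J_{t,s}|\|_p\le C$, and $\|J_{t,s}-J_{t,s'}\|_p\le C|s-s'|^{1/2}$ for $s,s'\le t$.*

(iii) *We have $X_t\in\mathbb D^\infty$, with norms bounded polynomially in $\|\varphi\|$, and $D_uX_t=J_{t,u}\sigma(\bar X_u)$. If $\|h\|\le1$, then $\|J_{t,s}\|_{1,p}+\|\zeta_t\|_{1,p}\le C(1+\|\varphi\|)$.*

For the expansion of (6), use the letters $a=(r,i)$, $r\in G_M$, of weight one, and the letter $*$ of weight two. Put $W^*_v=v$. For a word $\alpha=(a_1,\dots,a_k)$, let $|\alpha|$ be its total weight, and define the iterated Itô integrals

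$$
I_\varnothing=1,\qquad I_\alpha(v)=\int_0^vI_{(a_2,\dots,a_k)}\,dW^{a_1}.
$$

The Stratonovich vector fields of (6) are those of (4) with the components outside $G_M$ removed. In terms of these fields, set

$$
(10)\qquad \mathcal D_aL=[V_a,L]\quad(a\ne *),\qquad \mathcal D_*L=[V_*,L]+\frac12\sum_{a\ne*}[V_a,[V_a,L]],
$$

and $\mathcal D_\alpha=\mathcal D_{a_k}\cdots\mathcal D_{a_1}$.

LEMMA 3.2. *Let $L$ be a smooth vector field whose derivatives of all orders have polynomial growth. Then, at $x=\mathbf X_s$,*

$$
N_v^{-1}L(\Phi_v)=\sum_{|\alpha|\le m}(\mathcal D_\alpha L)(\mathbf X_s)\,I_\alpha(v)+O(v^{(m+1)/2}).
$$

PROOF. For deterministic $x$, Itô's formula gives

$$
d\big(N^{-1}L(\Phi)\big)=\sum_aN^{-1}(\mathcal D_aL)(\Phi)\,dW^a,
$$

where the sum includes $*$. On iterating, the remainder $R_v(x)$ becomes a finite sum of iterated integrals of weight $m+1$ or $m+2$. Their integrands, and the derivatives of these in $x$, have moments of polynomial growth in $x$. Thus

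$$
\|R_v(x)\|_p+\|\nabla R_v(x)\|_p\le C(1+|x|)^cv^{(m+1)/2}.
$$

Sobolev's inequality gives $\|\sup_{|x|\le k}|R_v(x)|\|_p\le Ck^cv^{(m+1)/2}$ for $k\ge1$. Now decompose according to the events $\{k-1\le|\mathbf X_s|<k\}$, apply the Cauchy–Schwarz inequality and use $\mathbf X_s=O(1)$. No independence between $\mathbf X_s$ and the noise is required. $\square$

LEMMA 3.3. *For a finite-dimensional Brownian motion on $[0,1]$, the Gram matrix $\big(\int_0^1I_\alpha I_{\alpha'}\,dv\big)_{|\alpha|,|\alpha'|\le m}$ is almost surely invertible, and its inverse has moments of all orders.*

LEMMA 3.4. *Let $F\in\mathbb D^\infty(\mathbb R^n)$, and suppose that the inverse of $\mathcal M=\int D_uF(D_uF)^Tdu$ has moments of all orders. Then $F$ has a $C^\infty$ density. For $g\in C^1_b$ and $H\in\bigcap_p\mathbb D^{1,p}(\mathbb R^n)$,*

$$
E[\nabla g(F)\cdot H]=E\big[g(F)\,\delta\big((DF)^T\mathcal M^{-1}H\big)\big].
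$$

LEMMA 3.5. *Let $P_t$ be a Feller semigroup on a Polish space with a complete metric $\rho\le1$, and let $\mathcal W$ be the associated Wasserstein distance. Suppose that $P_tU\le Ce^{-ct}U+K$ for a continuous $U\ge0$ and some $c>0$. Suppose also that, for every sufficiently large $t$:*

- *$\mathcal W(P_t(\varphi,\cdot),P_t(\varphi',\cdot))\le\rho(\varphi,\varphi')/2$ whenever $\rho(\varphi,\varphi')<1$;*
- *the supremum of this distance over $\varphi,\varphi'\in\{U\le4K\}$ is less than $1$.*

*Then there is a unique invariant probability measure $\mu$, and $\mathcal W(P_t(\varphi,\cdot),\mu)\le C'e^{-c't}(1+U(\varphi))$ for some $C',c'>0$.*

**4. Lie brackets and a controllability theorem.** Let $\mathscr A$ be the algebra of smooth functions of finitely many $x_r$ whose derivatives of all orders have polynomial growth. Let $\mathscr B$ be the smallest set of vector fields that contains all $V_{r,i}$ and is closed under bracketing with $V_*$ and with the $V_{r,i}$. Each $L\in\mathscr B$ has finitely many nonzero components $L^r$, and their entries lie in $\mathscr A$.

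Let $\mathscr L$ be the set of finite sums $\sum_ja_jL_j$ with $a_j\in\mathscr A$ and $L_j\in\mathscr B$. It is invariant under shifts of the index $r$ and under the same bracket operations. Our conditions are as follows.

(H1) There are a finite set $\mathscr B_0\subset\mathscr B$ and constants $c_0,c_1>0$ such that, for all $x$ and all unit vectors $\xi\in\mathbb R^n$,

$$
\sum_{L\in\mathscr B_0}|\xi\cdot L^0(x)|^2\ge c_0(1+|x|)^{-c_1}.
$$

Here $|x|$ is the norm of the finitely many coordinates involved.

(H2) The coordinate fields $\partial/\partial x_0^k$, $k=1,\dots,n$, belong to $\mathscr L$.

REMARK 4.1. 1. Condition (H2) implies (H1). If the coefficients do not depend on the delayed variables, both are the parabolic Hörmander condition with a polynomial lower bound.

2. Brackets of the fields $V_{0,i}$ alone have no component outside $r=0$. Suppose that finitely many of them satisfy the inequality in (H1). Inverting their Gram matrix then gives (H2), for every drift $b$.

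3. Delay can create brackets. Take $n=2$, $d=1$ and $\sigma(\bar X_t)=(1,X^1_{t-\theta})^T$. Then $[V_{-\theta,1},V_{0,1}]=\partial/\partial x_0^2$, so (H2) holds for every drift. If the delay is removed and $b=0$, then $X_T$ lies on a parabola.

Brackets between shifted copies of a system occur in deterministic control theory; see Califano, Márquez-Martínez and Moog [5]. The next theorem realizes them by perturbations of the noise. It says that a suitable anticipating perturbation has almost the same effect as the jumps $L^r(\mathbf X_s)$ at the times $s+r$.

THEOREM 4.2. *Let $L\in\mathscr B$. There are a finite set $S\subset G$ and constants $s_0,\varepsilon_0,\kappa>0$ with the following property. For $s\ge s_0$ and $0<\varepsilon\le\varepsilon_0$, there is a random element $w$ of $L^2(\mathbb R_+;\mathbb R^d)$, supported in*

$$
\mathcal I=\bigcup_{r\in S}[s+r,s+r+\varepsilon],
$$

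*such that $\|w\|_{1,p}\le C_p\varepsilon^{-\kappa}$ for every $p$, and*

$$
(11)\qquad\sup_{t\notin\mathcal I}\Big|\int J_{t,u}\sigma(\bar X_u)w(u)\,du-\sum_rJ_{t,s+r}L^r(\mathbf X_s)\Big|=O(\varepsilon^{1/2}).
$$

PROOF. Define the operators (10) using the full fields (4). On each element of $\mathscr B$, only finitely many terms of the sum are nonzero. Since

$$
[V_*,\cdot\,]=\mathcal D_*-\frac12\sum_{a\ne*}\mathcal D_a^2,
$$

every $L\in\mathscr B$ is a finite linear combination of fields $\mathcal D_\alpha V_{r,i}$ with constant coefficients. The assertion is linear in $L$. Replacing $s$ by $s+r$, we may therefore assume that $L=\mathcal D_\alpha V_{0,i}$.

Put $m=\max(1,|\alpha|)$ and $M=2m$. A bracket of $V_{0,i}$ with $k$ further fields has components only in $G_{2k}$ and depends only on coordinates in $G_{2k+1}$. The next bracket involves only components of the fields (4) with index in $G_{2k+2}$. These facts follow by induction, because the component with index $r$ depends only on $\bar x_r$.

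Consequently, for words of weight at most $m$, the full fields and the truncated fields of (6) give the same brackets. If $L\ne0$, all letters of $\alpha$ belong to the alphabet of (6).

Take $S=G_M$, $s_0=(M+1)\theta$ and $\varepsilon_0=\varepsilon_M$. Theorem 2.1 and Lemma 3.2 give, for $v\le\varepsilon$ and $t\notin\mathcal I$,

$$
(12)\qquad J_{t,s+v}\sigma_i(\bar X_{s+v})=\sum_{|\alpha'|\le m}\Big(\sum_rJ_{t,s+r}(\mathcal D_{\alpha'}V_{0,i})^r(\mathbf X_s)\Big)I_{\alpha'}(v)+R_t(v),
$$

with $\sup_{t\notin\mathcal I}|R_t(v)|=O(v^{(m+1)/2})$.

Let $\Gamma$ be the Gram matrix of the functions $I_{\alpha'}$, $|\alpha'|\le m$, in $L^2(0,\varepsilon)$. Set

$$
k(v)=\sum_{\alpha'}(\Gamma^{-1})_{\alpha\alpha'}I_{\alpha'}(v).
$$

Then $\int_0^\varepsilon kI_{\alpha'}\,dv$ equals $1$ for $\alpha'=\alpha$ and $0$ otherwise.

By Brownian scaling, $k(\varepsilon v)=\varepsilon^{-1-|\alpha|/2}\tilde k(v)$, where $\tilde k$ is the same functional of a standard Brownian motion on $[0,1]$. By Lemma 3.3, $\tilde k\in\mathbb D^\infty(L^2(0,1))$. Thus

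$$
\|k\|_{1,p}\le C_p\varepsilon^{-(m+1)/2}.
$$

Let the $i$th component of $w(s+v)$ be $k(v)$ for $0\le v\le\varepsilon$, and let $w$ vanish otherwise. Multiply (12) by $k(v)$ and integrate. The integration is pathwise, so it does not matter that the coefficients in (12) are anticipating. Only the term $\alpha'=\alpha$ survives from the sum. The remainder is at most

$$
\|k\|_{L^2(0,\varepsilon)}\Big(\int_0^\varepsilon\sup_{t\notin\mathcal I}|R_t(v)|^2dv\Big)^{1/2}=O(\varepsilon^{-(m+1)/2})\,O(\varepsilon^{(m+2)/2})=O(\varepsilon^{1/2}).\qquad\square
$$

**5. Hörmander theorem for SDDEs.** Kusuoka and Stroock [13] proved smoothness of densities for elliptic equations with memory. Bell and Mohammed [3, 4] treated delay equations whose diffusion matrix may degenerate on an exceptional set. Ohashi, Russo and Shamarova [16] gave a criterion for path-dependent equations in terms of vertical derivatives.

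The closest result is that of Chhaibi and Ekren [6]. They regard delayed copies of $W$ as additional driving noises and use rough paths to obtain a spanning condition involving brackets and "semi-brackets." In (H1), the drift and all shifted noise fields may be bracketed in any order and any number of times. In particular, noise may reach the present through several successive delays in the drift.

The proof uses the jump of $s\mapsto J_{T,s}$ at $s=T$. Discontinuities of the fundamental matrix play a similar role in deterministic linear controllability; see Gabasov and Kirillova [7].

THEOREM 5.1. *Assume* (H1). *There is $T_0$ such that, for every $T\ge T_0$ and every $\varphi\in\mathscr C$, the random vector $X_T$ has a $C^\infty$ density. Its Malliavin matrix satisfies $\mathcal M_T^{-1}=O(1)$.*

PROOF. Choose $S,s_0,\varepsilon_0,\kappa$ in Theorem 4.2 to serve all $L\in\mathscr B_0$. Enlarge $S$ to contain the indices of their nonzero components, and put $T_0=s_0+1$.

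For $L\in\mathscr B_0$, apply that theorem at $s=T-2\varepsilon$ and at $s=T+\varepsilon$. Since $S$ is finite, $T$ lies outside both sets $\mathcal I$ when $\varepsilon$ is small. Let $w_L$ be the first perturbation minus the second. Then

$$
\int_0^TD_uX_T\,w_L(u)\,du=\sum_r\Big(J_{T,T-2\varepsilon+r}L^r(\mathbf X_{T-2\varepsilon})-J_{T,T+\varepsilon+r}L^r(\mathbf X_{T+\varepsilon})\Big)+O(\varepsilon^{1/2}).
$$

For small $\varepsilon$, the terms with $r>0$ vanish. Those with $r<0$ are $O(\varepsilon^{1/2})$ by Lemma 3.1. For $r=0$, we have $J_{T,T-2\varepsilon}=I+O(\varepsilon^{1/2})$, whereas $J_{T,T+\varepsilon}=0$. Hence

$$
\int_0^TD_uX_T\,w_L(u)\,du=L^0(\mathbf X_T)+R_L,\qquad R_L=O(\varepsilon^{1/2}).
$$

For every unit vector $\xi$, it follows that

$$
|\xi\cdot L^0(\mathbf X_T)|\le\|w_L\|_{L^2}\,(\xi^T\mathcal M_T\xi)^{1/2}+|R_L|.
$$

Take for $\xi$ an eigenvector of the smallest eigenvalue $\lambda$ of $\mathcal M_T$. By (H1),

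$$
1\le\Lambda_\varepsilon(\varepsilon^{-\kappa}\lambda^{1/2}+\varepsilon^{1/2}),
$$

where

$$
\Lambda_\varepsilon=c_0^{-1/2}(1+|\mathbf X_T|)^{c_1/2}\sum_{L\in\mathscr B_0}\big(\varepsilon^\kappa\|w_L\|_{L^2}+\varepsilon^{-1/2}|R_L|\big)=O(1).
$$

Therefore, for every $p$ and all small $\varepsilon$,

$$
P(\lambda\le\varepsilon^{2\kappa+1})\le P(2\Lambda_\varepsilon\ge\varepsilon^{-1/2})\le C_p(1+\|\varphi\|)^{c_p}\varepsilon^{p/2}.
$$

Thus $\lambda^{-1}=O(1)$, and Lemma 3.4 completes the proof. $\square$

For the anticipated BSDE, the theorem gives an estimate that does not involve the size of the derivative appearing in the terminal value.

COROLLARY 5.2. *Assume* (H1), *and let $T\ge T_0$ and $g\in C_b^1(\mathbb R^n)$. The solution of (3) with $\xi=\nabla g(X_T)$ satisfies*

$$
|Y_0|\le C(1+\|\varphi\|)^c\sup|g|,
$$

*where $C,c$ do not depend on $g$ or $\varphi$.*

PROOF. By (5), $Y_0\cdot e=E[\nabla g(X_T)\cdot J_{T,0}e]$ for $e\in\mathbb R^n$. Apply Lemma 3.4 with $H=J_{T,0}e$. The Skorokhod integral is $O(1)$ by Lemma 3.1(iii) and Theorem 5.1. $\square$

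In the next example, (H1) is exactly the right condition.

EXAMPLE 5.3. Let $b(\bar X_t)=\sum_kA_kX_{t-\theta_k}$, with constant matrices $A_k$ and constant $\sigma$. Define

$$
Q_j(r)=\sum_{\theta_{k_1}+\dots+\theta_{k_j}=r}A_{k_1}\cdots A_{k_j},
$$

with $Q_0(0)=I$ and $Q_0(r)=0$ for $r\ne0$. The $j$-fold bracket of $V_{-r,i}$ with $V_*$ has component $(-1)^jQ_j(r)\sigma_i$ at index $0$. Hence (H1) says that the vectors $Q_j(r)\sigma_i$ span $\mathbb R^n$, which is the rank condition of [7]. On the other hand,

$$
J_{t,s}=\sum_{j\ge0}\ \sum_{r\le t-s}Q_j(r)\frac{(t-s-r)^j}{j!}.
$$

If (H1) fails, some $\xi\ne0$ annihilates every $J_{t,s}\sigma_i$. Then $\xi\cdot X_T$ is deterministic for every $T$.

**6. Ergodicity.** The segments $\hat X_t=(X_{t+u})_{-\theta\le u\le0}$ form a Feller process on $\mathscr C$. Let $P_t$ be its semigroup.

When the diffusion coefficient contains a delay, the initial path can often be recovered from the quadratic variation of a later segment. Then $P_t$ is not strong Feller, and smooth densities alone do not give unique ergodicity. Hairer, Mattingly and Scheutzow [10] overcame this difficulty when $\sigma$ has a bounded right inverse. Kulik and Scheutzow [11] extended that theory to Hölder coefficients, and Bao, Wang and Yuan [1] treated certain degenerate systems of Hamiltonian type.

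We now replace these structural assumptions by (H2). The use of integration by parts with a small residual, and the resulting notion of an asymptotically strong Feller semigroup, are due to Hairer and Mattingly [8, 9]. Our perturbation is obtained by resetting the linearized solution to zero many times during one delay interval, and then imitating these resets by Theorem 4.2.

For $\gamma\ge0$, let $\operatorname{Lip}_\gamma(F)$ be the least constant $l$ such that

$$
|F(\varphi)-F(\varphi')|\le l\,(1+\|\varphi\|\vee\|\varphi'\|)^\gamma\|\varphi-\varphi'\|,\qquad\varphi,\varphi'\in\mathscr C.
$$

THEOREM 6.1. *Assume* (H2). *There is $\gamma\ge0$ with the following property. For every $\lambda>0$ there is a constant $C$ such that, for all $t\ge0$ and all bounded $F$ with $\operatorname{Lip}_\gamma(F)<\infty$,*

$$
(13)\qquad\operatorname{Lip}_\gamma(P_tF)\le C\big(\sup|F|+e^{-\lambda t}\operatorname{Lip}_\gamma(F)\big).
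$$

PROOF. *Step 1: imitating a jump.* Write each $\partial/\partial x^k_0$ as $\sum_ja_jL_j$, as in (H2). Choose $S,s_0,\varepsilon_0,\kappa$ for these finitely many brackets. Increase $s_0$ so that the functions $a_j(\mathbf X_s)$ involve only positive times when $s\ge s_0$. Fix $T$ so large that $T-\theta$ is later than $s_0+\theta$ and later than all the sets $\mathcal I$ with $s\in[s_0,s_0+\theta]$.

Multiply (11) for $L_j$ by $a_j(\mathbf X_s)$ and sum over $j$. Doing this for each $k$ gives a $d\times n$ matrix process $\Psi^{s,\varepsilon}$ such that

$$
(14)\qquad\sup_{T-\theta\le t\le T}\Big|\int D_uX_t\,\Psi^{s,\varepsilon}(u)\,du-J_{t,s}\Big|=O(\varepsilon^{1/2}),\qquad\|\Psi^{s,\varepsilon}\|_{1,4}\le C(1+\|\varphi\|)^c\varepsilon^{-\kappa}.
$$

*Step 2: resetting the linearized equation.* Let $\|h\|\le1$, and let $\zeta$ solve (2) with initial path $h$. Fix an integer $\nu\ge1$ and put

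$$
s_j=s_0+j\theta/\nu,\qquad 0\le j\le\nu.
$$

Let $\chi$ have the same initial path and solve (2), except that it is reset to zero at each $s_j$. With $y_j=\chi_{s_j-}$, linearity gives

$$
(15)\qquad\zeta_t=\chi_t+\sum_{j=0}^\nu J_{t,s_j}y_j.
$$

Write the equation for $\chi_t$ starting from the last reset before $t$, or from time $0$. Gronwall's inequality gives $\sup_{t\le T}\|\chi_t\|_2\le C$, independently of $\nu$ and $\varphi$. The same equation then gives $\|\chi_t\|_2\le C\nu^{-1/2}$ for $t\in[s_0,s_0+\theta]$. This interval covers the whole memory, so Lemma 3.1(ii) yields

$$
(16)\qquad\Big\|\sup_{T-\theta\le t\le T}|\chi_t|\Big\|_2\le C\nu^{-1/2}.
$$

From (15),

$$
y_j=\zeta_{s_j}-\sum_{j'<j}J_{s_j,s_{j'}}y_{j'}.
$$

Thus $y_j$ is a finite sum of products whose factors have moments bounded independently of $\varphi$. A Malliavin derivative falls on one factor at a time. Lemma 3.1(iii) therefore gives $\|y_j\|_{1,4}\le C_\nu(1+\|\varphi\|)$.

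Define

$$
w=\sum_{j=0}^\nu\Psi^{s_j,\varepsilon}y_j,\qquad R_t=\zeta_t-\int D_uX_t\,w(u)\,du.
$$

By (14)–(16), there is an exponent $c$, independent of $\nu$, such that

$$
\Big\|\sup_{T-\theta\le t\le T}|R_t|\Big\|_2\le C\nu^{-1/2}+C_\nu(1+\|\varphi\|)^c\varepsilon^{1/2},\qquad\|w\|_{1,2}\le C_\nu(1+\|\varphi\|)^c\varepsilon^{-\kappa}.
$$

Given $\beta>0$, first take $\nu$ large. Then take $\varepsilon$ to be a sufficiently small constant times $(1+\|\varphi\|)^{-2c}$. With $\gamma=c+2c\kappa$, we obtain

$$
(17)\qquad\Big\|\sup_{T-\theta\le t\le T}|R_t|\Big\|_2\le\beta,\qquad\|\delta(w)\|_2\le\|w\|_{1,2}\le C_\beta(1+\|\varphi\|)^\gamma.
$$

Neither $T$ nor $\gamma$ depends on $\beta$.

*Step 3: integration by parts.* Suppose first that $F$ is a bounded $C^1$ function of finitely many values of the path, with $\operatorname{Lip}_\gamma(F)<\infty$. The derivative of $P_TF$ at $\varphi$ in the direction $h$ is

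$$
E[\nabla F(\hat X_T)\hat\zeta_T]=E[F(\hat X_T)\delta(w)]+E[\nabla F(\hat X_T)\hat R_T].
$$

By (17) and Lemma 3.1(i), its absolute value is at most

$$
\big(C_\beta\sup|F|+C'\beta\operatorname{Lip}_\gamma(F)\big)(1+\|\varphi\|)^\gamma,
$$

where $C'$ is independent of $\beta$. Integrating along line segments in $\mathscr C$ gives

$$
(18)\qquad\operatorname{Lip}_\gamma(P_TF)\le C_\beta\sup|F|+C'\beta\operatorname{Lip}_\gamma(F).
$$

For general $F$, compose it with piecewise linear interpolation on a fine grid and mollify in the grid values. These approximations converge pointwise to $F$, are bounded by $\sup|F|$, and have seminorm at most $2^\gamma\operatorname{Lip}_\gamma(F)$. Hence (18) holds for $F$, with $C'$ replaced by $2^\gamma C'$.

Choose $\beta$ so that $2^\gamma C'\beta\le e^{-\lambda T}$, and iterate. This proves (13) when $t$ is a multiple of $T$. For $0\le t\le T$, Lemma 3.1(i) gives $\operatorname{Lip}_\gamma(P_tF)\le C\operatorname{Lip}_\gamma(F)$. The semigroup property covers the remaining times. $\square$

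COROLLARY 6.2. *Assume* (H2).

(i) *Distinct ergodic invariant probability measures have disjoint supports.*

(ii) *Suppose that there is $\varphi^*\in\mathscr C$ such that, from every initial path, each ball about $\varphi^*$ is reached at some time with positive probability. Then there is at most one invariant probability measure.*

(iii) *Suppose that $P_tU\le Ce^{-ct}U+K$ for some $c>0$ and a continuous $U\ge0$ with bounded sublevel sets. Suppose also that there is $\varphi^*$ such that, for all $R,\beta>0$ and all sufficiently large $t$,*

$$
\inf_{\|\varphi\|\le R}P(\|\hat X_t^\varphi-\varphi^*\|<\beta)>0.
$$

*Then there is a unique invariant probability measure $\mu$. For some $C',c'>0$ and all bounded Lipschitz $F$,*

$$
|P_tF(\varphi)-\mu(F)|\le C'e^{-c't}(1+U(\varphi))\big(\sup|F|+\operatorname{Lip}_0(F)\big).
$$

PROOF. (i) Let $\mu_1,\mu_2$ be ergodic, with a common point in their supports. For bounded Lipschitz $F$, the averages $t^{-1}\int_0^tP_uF\,du$ converge to $\mu_j(F)$ at $\mu_j$-almost every point. By (13), they are Lipschitz on bounded sets, uniformly in $t$. Choosing such points of convergence arbitrarily close to the common point gives $\mu_1(F)=\mu_2(F)$. Hence $\mu_1=\mu_2$.

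(ii) For every open ball $B$ about $\varphi^*$, continuity of paths gives $\int_0^\infty e^{-t}P_t(\varphi,B)\,dt>0$ for all $\varphi$. Thus $\varphi^*$ lies in the support of every invariant probability measure. Apply (i) and the ergodic decomposition.

(iii) Define

$$
\rho_\gamma(\varphi,\varphi')=\sup\{F(\varphi)-F(\varphi'):\operatorname{Lip}_\gamma(F)\le1\}.
$$

This is a complete metric that dominates the norm distance and is equivalent to it on bounded sets. Its Lipschitz seminorm is $\operatorname{Lip}_\gamma$. Let $C$ be the constant in (13) for $\lambda=1$, and put $\rho=1\wedge2C\rho_\gamma$.

Let $F$ be $1$-Lipschitz for $\rho$. After subtracting a constant, we have $\sup|F|\le1/2$ and $\operatorname{Lip}_\gamma(F)\le2C$. For large $t$, (13) gives

$$
\operatorname{Lip}_\gamma(P_tF)\le C/2+2C^2e^{-t}\le C.
$$

By Kantorovich duality, the first condition of Lemma 3.5 holds. For the second, use two independent solutions. With probability bounded below, both lie at time $t$ in a ball about $\varphi^*$ of $\rho$-diameter at most $1/2$. Lemma 3.5 now gives the assertion. $\square$

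Condition (H1) is not enough for Theorem 6.1, as the following example shows.

EXAMPLE 6.3. Consider

$$
dX^1_t=-X^1_t\,dt+dW_t,\qquad dX^2_t=(X^1_t-X^1_{t-\theta})\,dt.
$$

The components at index $0$ of $V_{0,1}$ and $[V_*,V_{0,1}]$ are $(1,0)^T$ and $(1,-1)^T$. Thus (H1) holds. However,

$$
H(\varphi)=\varphi^2(0)-\int_{-\theta}^0\varphi^1(u)\,du
$$

is conserved. For $F_j=\sin(jH)$, we have $P_tF_j=F_j$ and $\operatorname{Lip}_\gamma(F_j)\ge j$. Letting $t\to\infty$ in (13) would give $j\le C$ for every $j$.

In the last example, one noise reaches all the other coordinates only through delays.

EXAMPLE 6.4. Let $\tau_2,\dots,\tau_n$ be among the positive delays, and consider the feedback system

$$
\begin{cases}dX^1_t=b^1(\bar X_t)\,dt+a(\bar X_t)\,dW_t;\\ dX^k_t=\big(g_k(X^{k-1}_{t-\tau_k})-X^k_t\big)\,dt,& k=2,\dots,n.\end{cases}
$$

In addition to the standing assumptions, suppose that $0<c\le a\le C$ and $g_k'\ge c$.

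Dividing $V_{r,1}$ by $a(\bar x_r)$ shows that $\partial/\partial x_r^1\in\mathscr L$ for all $r$. For $k<n$, the bracket $[V_*,\partial/\partial x^k_r]$ equals

$$
-g_{k+1}'(x^k_r)\,\frac{\partial}{\partial x^{k+1}_{r+\tau_{k+1}}}
$$

plus an $\mathscr A$-linear combination of coordinate fields with upper index at most $k$. By induction, (H2) holds.

The support theorem for a nondegenerate scalar Itô process [2] shows that, with positive probability, $X^1$ approaches zero and stays close to it for any prescribed time. The other coordinates then approach the constants determined by $x^1=0$ and $x^k=g_k(x^{k-1})$. Corollary 6.2(ii) applies. Thus $X_T$ has a smooth density for large $T$, and there is at most one invariant probability measure, whatever the feedback $b^1$ and the delays may be.

## REFERENCES

[1] Bao, J., Wang, F.-Y. and Yuan, C. (2019). Asymptotic log-Harnack inequality and applications for stochastic systems of infinite memory. *Stochastic Process. Appl.* **129** 4576–4596.

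[2] Bass, R. F. (1998). *Diffusions and Elliptic Operators*. Springer, New York.

[3] Bell, D. R. and Mohammed, S.-E. A. (1991). The Malliavin calculus and stochastic delay equations. *J. Funct. Anal.* **99** 75–99.

[4] Bell, D. R. and Mohammed, S.-E. A. (1995). Smooth densities for degenerate stochastic delay equations with hereditary drift. *Ann. Probab.* **23** 1875–1894.

[5] Califano, C., Márquez-Martínez, L. A. and Moog, C. H. (2011). Extended Lie brackets for nonlinear time-delay systems. *IEEE Trans. Automat. Control* **56** 2213–2218.

[6] Chhaibi, R. and Ekren, I. (2020). The Hörmander condition for delayed stochastic differential equations. *Ann. H. Lebesgue* **3** 1023–1048.

[7] Gabasov, R. and Kirillova, F. (1976). *The Qualitative Theory of Optimal Processes*. Dekker, New York.

[8] Hairer, M. and Mattingly, J. C. (2006). Ergodicity of the 2D Navier–Stokes equations with degenerate stochastic forcing. *Ann. of Math. (2)* **164** 993–1032.

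[9] Hairer, M. and Mattingly, J. C. (2011). A theory of hypoellipticity and unique ergodicity for semilinear stochastic PDEs. *Electron. J. Probab.* **16** 658–738.

[10] Hairer, M., Mattingly, J. C. and Scheutzow, M. (2011). Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. *Probab. Theory Related Fields* **149** 223–259.

[11] Kulik, A. and Scheutzow, M. (2020). Well-posedness, stability and sensitivities for stochastic delay equations: A generalized coupling approach. *Ann. Probab.* **48** 3041–3076.

[12] Kunita, H. (1990). *Stochastic Flows and Stochastic Differential Equations*. Cambridge Univ. Press, Cambridge.

[13] Kusuoka, S. and Stroock, D. (1984). Applications of the Malliavin calculus. I. In *Stochastic Analysis (Katata/Kyoto, 1982)* 271–306. North-Holland, Amsterdam.

[14] Kusuoka, S. and Stroock, D. (1985). Applications of the Malliavin calculus. II. *J. Fac. Sci. Univ. Tokyo Sect. IA Math.* **32** 1–76.

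[15] Nualart, D. (2006). *The Malliavin Calculus and Related Topics*, 2nd ed. Springer, Berlin.

[16] Ohashi, A., Russo, F. and Shamarova, E. (2021). Smoothness of densities for path-dependent SDEs under Hörmander's condition. *J. Funct. Anal.* **281** 109225.

[17] Peng, S. and Yang, Z. (2009). Anticipated backward stochastic differential equations. *Ann. Probab.* **37** 877–902.
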